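\documentclass[twoside,reqno,11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\def\hat{\widehat}
\def\tilde{\widetilde}
\def\p{\partial}

\begin{document}

\title[Periodic operators with discontinuous magnetic potentials]{Absolute continuity for periodic Schr\"odinger operators with discontinuous magnetic potentials in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
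We prove that the periodic magnetic Schr\"odinger operator on $\R^3$ has purely absolutely continuous spectrum whenever the magnetic potential is bounded and of bounded variation. This covers all piecewise smooth potentials, with no restriction on the size of the jumps and no symmetry assumption. More generally, the magnetic potential may be any bounded element of the Besov space $B^{1/2}_{2,\infty}$, and the electric potential may contain a measure carried by surfaces.

The earlier criteria require a lattice direction along which the averages of the magnetic potential are small, and for a potential with large jumps there may be no such direction. We complexify the quasimomentum in an irrational direction instead, and control the resulting small denominators by a sieve.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Gamma$ be a lattice in $\R^3$ and let $\T=\R^3/\Gamma$, with the Lebesgue measure normalized to have total mass one. We identify $\Gamma$--periodic functions with functions on $\T$ and write
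\[
f(x)=\sum_{\ell\in\Lambda}\hat f(\ell)e^{i\ell\cdot x},\qquad
\Lambda=\{\ell\in\R^3:\ \ell\cdot\gamma\in2\pi\Z\text{ for all }\gamma\in\Gamma\}.
\]
The dot product is extended to $\C^3$ bilinearly. After a dilation we may assume that $|\ell|\ge2$ for $0\ne\ell\in\Lambda$, so that $\Lambda\setminus\{0\}$ is the union of the shells
\[
\Lambda_j=\{\ell\in\Lambda:\ 2^j\le|\ell|<2^{j+1}\},\qquad j=1,2,\dots.
\]

Given a real periodic magnetic potential $A$ and a real periodic electric potential $q$, consider the operator
\begin{equation}
\label{eq_H}
H=(D+A)^2+q,\qquad D=-i\nabla,
\end{equation}
on $L^2(\R^3)$. Its spectrum is a union of bands. It is absolutely continuous unless a band degenerates to an eigenvalue, and excluding such flat bands is a basic problem in the theory of periodic operators, see the surveys \cite{BS_2000}, \cite{Kuchment}. Our subject is the case when $A$ has jump discontinuities, as happens when a part of the magnetic flux is confined to surfaces. We shall work with the following class of coefficients.

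\begin{defn}
\label{def_B}
We denote by $\B$ the space of functions $f:\T\to\C$ which belong to $L^p(\T)$ for every $p<\infty$ and satisfy
\begin{equation}
\label{eq_B}
\sum_{\ell\in\Lambda_j}|\hat f(\ell)|^2\le C2^{-j},\qquad j=1,2,\dots.
\end{equation}
\end{defn}

Condition \eqref{eq_B} says that $f\in B^{1/2}_{2,\infty}(\T)$. The space $\B$ contains all bounded functions of bounded variation. In particular it contains the characteristic function of a ball, which does not belong to $H^{1/2}$.

Let $A\in\B^3$ and $q=q_0+\div F$, where $q_0\in L^2(\T)$ and $F\in\B^3$, all of them real. We define $H$ by the form
\[
\int_{\R^3}\Big((D+A)u\cdot\overline{(D+A)v}+q_0u\overline v-F\cdot\nabla(u\overline v)\Big)dx,\qquad u,v\in H^1(\R^3).
\]
By the Sobolev inequality the lower order terms are infinitesimally bounded with respect to the Dirichlet form. Thus the form is closed and semibounded, and $H$ is self-adjoint.

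We now review what is known. For $A=0$ and $q\in L^2(\T)$, absolute continuity was proved by Thomas \cite{Thomas}, who showed that the Bloch operator is invertible at a suitable large complex quasimomentum. His method was extended to $q\in L^{n/2}_{\mathrm{loc}}(\R^n)$ in \cite{Shen}, and to potentials carried by hypersurfaces in \cite{Suslina_Shterenberg}. A magnetic potential is not a small perturbation at large complex quasimomenta, and the direct argument applies only when $A$ is small \cite{Hempel_Herbst}. In dimension two, discontinuous magnetic potentials of any size were treated by Birman and Suslina \cite{BS_1999}, who allowed $A\in L^p_{\mathrm{loc}}$, $p>2$.

In dimensions $n\ge3$ the first general theorem is due to Sobolev \cite{Sobolev}, for $A\in C^{2n+3}$. Kuchment and Levendorskii \cite{Kuchment_Levendorskii} lowered the requirement to $A\in H^s_{\mathrm{loc}}$, $s>3n/2-1$. The closest results to ours are those of Danilov \cite{Danilov_2003}, \cite{Danilov_2009}. They cover $A\in H^s_{\mathrm{loc}}$ with $s>(n-1)/2$, continuous $A\in H^s_{\mathrm{loc}}$ with $s>(n-2)/2$, and potentials with absolutely convergent Fourier series. None of these classes allows a jump across a surface. Rougher coefficients can be handled if the operator commutes with a reflection, see \cite{Friedlander}, \cite{Tikhomirov_Filonov}.

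The difficulty with jumps can be seen as follows. The works on large magnetic potentials just quoted, apart from those using a reflection, take the imaginary part of the quasimomentum parallel to a vector $\gamma\in\Gamma$. For $n\ge3$ the Fourier modes of $A$ orthogonal to $\gamma$ then cannot be removed by a gauge transformation, and have to be small. In particular, the general criterion of \cite{Danilov_2009} requires at least that
\begin{equation}
\label{eq_small}
|\hat A(\ell)|\le\frac{\pi}{|\gamma|}\qquad\text{for all }0\ne\ell\in\Lambda\text{ with }\ell\cdot\gamma=0.
\end{equation}
Let $A=t\,1_Bv$, where $v$ is a unit vector and $B\subset\T$ is a small ball of radius $a$. Then $|\hat A(\ell)|=ct|\ell|^{-2}\,|\cos(a|\ell|)+\mathcal O(|\ell|^{-1})|$. By Minkowski's theorem there is a nonzero $\ell\in\Lambda$ orthogonal to $\gamma$ with $|\ell|^2\le C|\gamma|$. Testing \eqref{eq_small} on $m\ell$ and $2m\ell$, with $m$ a large fixed integer, we see that for large $t$ it fails for \emph{every} $\gamma$.

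Our first result shows that the spectrum is nevertheless absolutely continuous.

\begin{thm}
\label{thm_main}
Let $A,F\in\B^3$ and $q_0\in L^2(\T)$ be real, and let $q=q_0+\div F$. Then the spectrum of the operator \eqref{eq_H} on $L^2(\R^3)$ is purely absolutely continuous.
\end{thm}

\begin{cor}
\label{cor_BV}
Let $A\in L^\infty(\T,\R^3)$ be of bounded variation, or H\"older continuous of order $1/2$. Let $q=q_0+\sigma$, where $q_0\in L^2(\T)$ is real and $\sigma$ is a real periodic measure such that $|\sigma|(B(x,r))\le Cr^2$ for $x\in\R^3$, $0<r\le1$. Then the spectrum of $H$ is purely absolutely continuous.
\end{cor}

This settles the problem for piecewise smooth magnetic potentials in dimension three. We do not prove absolute continuity for arbitrary bounded $A$. The remark at the end of Section \ref{sec_direction} explains why our argument stops at half a derivative.

Theorem \ref{thm_main} is a consequence of our second result, in which self-adjointness plays no role.

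\begin{thm}
\label{thm_main_2}
Let $A\in\B^3$ and $W\in L^2(\T)$ be complex valued, and set
\[
P(k)=(D+k)^2+2A\cdot(D+k)+W:\ H^2(\T)\to L^2(\T),\qquad k\in\C^3.
\]
For every $\varepsilon>0$ and all $\tau$ large enough, there is $k\in\C^3$ with $|\Im k|=\tau+\mathcal O(1)$ such that $P(k)$ is invertible and
\[
\|P(k)^{-1}\|_{L^2(\T)\to L^2(\T)}\le\tau^{-\frac12+\varepsilon}.
\]
\end{thm}

To prove Theorem \ref{thm_main_2} we take $k=\kappa+i\tau e$, where $\kappa\in\R^3$ and the unit vector $e$ is orthogonal to no nonzero vector of $\Lambda$. The characteristic set is then a circle of radius $\tau$. Near its point $\tau\omega$, the magnetic potential is removed by a factor $e^\phi$, where
\[
(\omega+ie)\cdot(D\phi+A)\approx0.
\]
This equation has small denominators. Under the assumption \eqref{eq_B}, a union bound over the frequencies would at best give $|\phi|\le C\log\tau$, with $C$ proportional to the size of $A$, and this is too weak for large $A$. The main point of the paper is that $|\phi|\le\varepsilon\log\tau$ for a positive proportion of the directions $e$, whatever the size of $A$. Such a loss is affordable because in dimension three a typical translate of $\Lambda$ stays at a distance of almost $\tau^{-1/2}$ from the circle, so that all the errors gain a fixed power of $\tau$.

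Several ingredients come from earlier work. Pseudodifferential gauge transformations were used for the magnetic inverse problem in \cite{NSU}, and for periodic operators in \cite{Sobolev}, \cite{Kuchment_Levendorskii}. We solve the transport equation with a potential mollified at a scale depending on the large parameter, as is done in \cite{Salo} and, for bounded potentials, in \cite{KU_2014}, \cite{KU_2018}. Averaging over the complex frequency in order to treat rough coefficients is an idea of \cite{Haberman_Tataru}, see also \cite{Haberman}. Removing resonant sets one scale at a time is a familiar device in Diophantine approximation, see for instance \cite{Peres_Schlag}.

Section \ref{sec_direction} contains the sieve and the estimate for the small denominators. The gauge transformation is constructed in Section \ref{sec_gauge}, and in Section \ref{sec_quasimodes} it is corrected to a family of quasimodes which take the high frequencies of $A$ into account. Theorem \ref{thm_main_2} is proved in Section \ref{sec_proof_2}, and Theorem \ref{thm_main} and its corollary in Section \ref{sec_proof_1}.

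\section{Small denominators and the choice of a direction}
\label{sec_direction}

We equip the unit sphere $\Sp^2$ with its invariant probability measure. For $\ell\ne0$, the quantity $|e\cdot\ell|$ is then uniformly distributed on $[0,|\ell|]$. When $e\in\Sp^2$, we let $\Sp_e$ be the unit circle in $e^\perp$, and for $\omega\in\Sp_e$ we write
\[
\mu=\omega+ie.
\]
Thus $|\mu\cdot\ell|$ is the distance from $\ell$ to the line $\R(\omega\times e)$, and $|\mu\cdot\ell|\ge|e\cdot\ell|$.

We begin by counting lattice points in a tube. Note that $|\ell\times\ell'|\ge c>0$ for linearly independent $\ell,\ell'\in\Lambda$.

\begin{lem}
\label{lem_tube}
Let $K$ be the set of $x\in\R^3$ with $|x|\le R$ which lie within distance $s$ of a given line through the origin. Then either $K\cap\Lambda$ is contained in a line, or
\[
\#(K\cap\Lambda)\le C(Rs+Rs^2).
\]
\end{lem}

\begin{proof}
We use Blichfeldt's inequality \cite{Blichfeldt}: if the integer points of a convex body in $\R^d$ of volume $V$ do not lie in a hyperplane, then their number is at most $d!\,V+d\le(d+1)!\,V$. If $K\cap\Lambda$ spans $\R^3$, we apply it to $K$, whose volume is at most $2\pi Rs^2$. If $K\cap\Lambda$ spans a plane, we apply it in that plane, where the lattice has covolume at least $c$. The plane contains a unit vector orthogonal to the axis of $K$, so its intersection with $K$ has area at most $4Rs$.
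\end{proof}

Let $\mathcal P_j$ be the set of primitive vectors in $\Lambda_j$. In the next lemma the measures of the excluded sets may add up to a quantity of order $1/\varepsilon$, so the lemma does not follow from a union bound.

\begin{lem}
\label{lem_sieve}
Let $b(\ell)\ge0$ satisfy $\sum_{\ell\in\mathcal P_j}b(\ell)^2\le C_02^{-j}$ for all $j$, and let $0<\varepsilon<1$. There is $c_\varepsilon>0$ such that for all large integers $J$, the set of $e\in\Sp^2$ satisfying
\begin{equation}
\label{eq_sieve}
b(\ell)\le4\varepsilon\sqrt{jJ}\,|e\cdot\ell|,\qquad\ell\in\mathcal P_j,\quad1\le j\le J,
\end{equation}
has measure at least $c_\varepsilon$.
\end{lem}

\begin{proof}
In this proof the constants $C$, $C_1$ depend only on $\Lambda$ and $C_0$. Put $p_j=\varepsilon^{-1}(jJ)^{-1/2}$, so that
\begin{equation}
\label{eq_p}
p_j\le\varepsilon^{-1}J^{-1/2},\qquad\sum_{j=1}^Jp_j\le2/\varepsilon.
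\end{equation}
For $\ell\in\mathcal P_j$ consider the slab
\[
B_\ell=\{y\in\R^3:\ |y\cdot\ell|<p_jb(\ell)\},
\]
of half-width $u_\ell=p_jb(\ell)/|\ell|$. Since $\#\mathcal P_j\le C8^j$, we have
\begin{equation}
\label{eq_u}
\sum_{\ell\in\mathcal P_j}u_\ell^2\le C8^{-j}p_j^2,\qquad\sum_{\ell\in\mathcal P_j}u_\ell\le Cp_j.
\end{equation}
If $y\in[1,2]^3$ lies in none of the slabs with $j\le J$, then $e=y/|y|$ satisfies \eqref{eq_sieve}. It therefore suffices to bound the volume of the set of such $y$ from below, uniformly in $J$.

Let $L$ be a large power of two, to be chosen depending on $\varepsilon$, and let $J\ge L^2$. We write $o(1)$ for quantities tending to zero as $J\to\infty$ with $\varepsilon$ and $L$ fixed.

\textbf{Step 1.} We show that the density of the slabs of one generation is nearly constant on small cubes. Fix a Schwartz function $\psi\ge0$ such that $\psi\ge1$ on $[0,3]^3$ and $\hat\psi$ is supported in the unit ball. Fix also an even $0\le\varphi\in C_0^\infty(\{|y|<1\})$ of integral one, and write $\varphi_r=r^{-3}\varphi(\cdot/r)$. Let $j_0=\lceil\log_2J\rceil$, and for $j_0<j\le J$ set
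\[
f_j=\sum_{\ell\in\mathcal P_j}1_{B_\ell},\qquad r_j=J8^{-j}\le J^{-2},\qquad g_j=\varphi_{r_j}*(\psi f_j).
\]
The Fourier transform on $\R^3$,
\[
\hat{\psi1_{B_\ell}}(\eta)=\frac1\pi\int_\R\frac{\sin(u_\ell t)}{t}\,\hat\psi\Big(\eta-t\frac{\ell}{|\ell|}\Big)dt,
\]
is bounded by $Cu_\ell$ and vanishes unless $\operatorname{dist}(\eta,\R\ell)\le1$. If $t\ge1$, $t\le|\eta|\le2t$ and $\operatorname{dist}(\eta,\R\ell)\le1$, then $\ell$ lies within distance $2^{j+1}/t$ of the line $\R\eta$. A line through the origin carries at most two primitive vectors. Hence, by Lemma \ref{lem_tube}, for each such $\eta$ there are at most $C(1+4^jt^{-1}+8^jt^{-2})$ vectors $\ell\in\mathcal P_j$ which contribute. Each of them contributes on a set of $\eta$ of volume at most $Ct$. The Cauchy--Schwarz inequality and \eqref{eq_u} give
\begin{equation}
\label{eq_annulus}
\int_{t\le|\eta|\le2t}|\hat{\psi f_j}(\eta)|^2d\eta\le Cp_j^2\big(8^{-j}t+2^{-j}+t^{-1}\big).
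\end{equation}
By \eqref{eq_u}, the integral over $|\eta|\le1$ is at most $Cp_j^2$. We multiply \eqref{eq_annulus} by the bound $C(1+r_jt)^{-2}$ for $|\hat\varphi(r_j\eta)|^2$ and sum over dyadic $t\ge t_0$. For $1\le t_0\le L$ this yields
\[
\int_{|\eta|\ge t_0}|\hat g_j|^2d\eta\le Cp_j^2\big(J^{-1}+j2^{-j}+t_0^{-1}\big)\le Cp_j^2t_0^{-1},
\]
because $j2^{-j}\le CJ^{-1/2}\le C/L$. Write $g_j=g_j'+g_j''$, where $\hat{g_j'}$ is the restriction of $\hat g_j$ to $|\eta|\le L$. Then
\begin{equation}
\label{eq_g}
\begin{gathered}
\|g_j'\|_{L^2}+L^{1/2}\|g_j''\|_{L^2}\le Cp_j,\\
\|g_j'\|_{L^\infty}+\|\nabla g_j'\|_{L^\infty}\le CL^3p_j.
\end{gathered}
\end{equation}

\textbf{Step 2.} We select a cube. Divide $[1,2]^3$ into cubes $Q$ of side $L^{-3}$, and let $Q^*$ be the concentric cube of twice the side. The cubes $Q^*$ lie in $[0,3]^3$ and have bounded overlap. By \eqref{eq_p} and \eqref{eq_g}, one of them satisfies
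\[
\sum_{j_0<j\le J}\int_{Q^*}\big(|g_j'|+L^{1/2}|g_j''|\big)dy\le C\varepsilon^{-1}|Q|.
\]
Let $m_j=\sup_{Q^*}|g_j'|$. By \eqref{eq_g}, $m_j$ exceeds the mean of $|g_j'|$ over $Q^*$ by at most $Cp_j$. Hence
\begin{equation}
\label{eq_cube}
\sum_{j_0<j\le J}m_j\le\frac{C_1}{\varepsilon},\qquad
\sum_{j_0<j\le J}\int_{Q^*}|g_j''|dy\le\frac{C_1}{\varepsilon L^{1/2}}|Q|.
\end{equation}
Moreover, $m_j\le CL^3p_j\le1/2$ when $J$ is large.

\textbf{Step 3.} We remove the slabs one generation at a time. Let $X_j$ be the set of points of $Q$ which lie in no slab $B_\ell$ with $\ell\in\mathcal P_i$, $i\le j$. By \eqref{eq_p} and \eqref{eq_u},
\[
|X_{j_0}|\ge|Q|-Cj_0\varepsilon^{-1}J^{-1/2}=|Q|-o(1).
\]
Let $j_0<j\le J$, and let $Y$ be the $r_j$--neighborhood of $X_{j-1}$. For large $J$ we have $Y\subset Q^*$. A point of $Y\setminus X_{j-1}$ is either within $r_j$ of $\p Q$, or lies in a slab of an earlier generation, within $r_j$ of its boundary. Therefore
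\[
|Y\setminus X_{j-1}|\le Cr_j+C\sum_{i<j}\min(p_i,8^ir_j)\le CJ^{-2}+Cj_0\varepsilon^{-1}J^{-1/2}=o(1),
\]
uniformly in $j$. Here we have bounded the minimum by $p_i$ if $i\ge j-j_0$, and by $J8^{i-j}$ otherwise. Since $\varphi_{r_j}*1_Y=1$ on $X_{j-1}$, we get
\begin{align*}
|X_{j-1}|-|X_j|&\le\int_{X_{j-1}}\psi f_j\,dy\le\int(\varphi_{r_j}*1_Y)\,\psi f_j\,dy=\int_Yg_j\,dy\\
&\le m_j\big(|X_{j-1}|+o(1)\big)+\int_{Q^*}|g_j''|dy.
\end{align*}
Iterating this inequality and using $e^{-2m_j}\le1-m_j\le1$ and \eqref{eq_cube}, we obtain
\[
|X_J|\ge\Big(e^{-2C_1/\varepsilon}-\frac{C_1}{\varepsilon L^{1/2}}\Big)|Q|-o(1).
\]
We choose $L$ so that the factor in parentheses is positive. As $|Q|=L^{-9}$ does not depend on $J$, the lemma follows.
\end{proof}

We can now estimate the nearly resonant part of $A$, uniformly in $\omega$.

\begin{prop}
\label{prop_direction}
Let $A\in\B^3$ and $0<\varepsilon<1$. There is $c_\varepsilon>0$ with the following property. For all large $J$ there is a set of directions $e\in\Sp^2$, of measure at least $c_\varepsilon$, such that $e\cdot\ell\ne0$ for $0\ne\ell\in\Lambda$ and
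\begin{equation}
\label{eq_direction}
\sum_{\substack{0<|\ell|<2^{J+1}\\|\mu\cdot\ell|\le4|\ell|^{1/4}}}\frac{|\hat A(\ell)|}{|\mu\cdot\ell|}\le\varepsilon J\qquad\text{for every }\omega\in\Sp_e.
\end{equation}
\end{prop}

\begin{proof}
Consider first the terms with $|\mu\cdot\ell|\ge|\ell|^{-3/2}$. We group them into blocks
\[
\ell\in\Lambda_j,\qquad s/2<|\mu\cdot\ell|\le s,
\]
where $s$ is a power of two and $R^{-3/2}\le s\le8R^{1/4}$, with $R=2^{j+1}$. For each $j$ there are $\mathcal O(j)$ values of $s$. For almost every $e$ there is a finite constant $C_e$ such that
\begin{equation}
\label{eq_ae}
|e\cdot\ell|\ge C_e^{-1}|\ell|^{-5/2},\qquad
\sum_{\ell\in\Lambda_j,\ |e\cdot\ell|\le s}|\hat A(\ell)|^2\le C_esR^{-2+\frac1{10}},
\end{equation}
for all $\ell\ne0$ and all these $j$, $s$. The first bound follows from the Borel--Cantelli lemma, since $\sum|\ell|^{-7/2}<\infty$. For the second, the mean in $e$ of the left hand side is at most $CsR^{-2}$ by \eqref{eq_B}. The sum over $j$ and $s$ of its ratios to $sR^{-2+1/10}$ is thus an integrable function of $e$.

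Let $n$ be the number of nonzero $\ell\in\Lambda$ with $|\ell|\le R$ and $|\mu\cdot\ell|\le s$. If these vectors are not collinear, then $n\le CsR^{5/4}$ by Lemma \ref{lem_tube}. If they are multiples of one primitive vector $\ell_0$, then
\[
n\le2\min\big(R|\ell_0|^{-1},\,C_es|\ell_0|^{5/2}\big)\le C_eR^{5/7}s^{2/7}\le C_esR^{2-\frac3{14}},
\]
where we have used $s\ge R^{-3/2}$ and allowed $C_e$ to change. In both cases $n\le C_esR^{2-1/5}$. By the Cauchy--Schwarz inequality and \eqref{eq_ae}, the block contributes at most
\[
\frac2s\big(C_esR^{-2+\frac1{10}}\big)^{1/2}n^{1/2}\le C_eR^{-\frac1{20}}.
\]
Summing over the blocks, we find that these terms add up to at most $C_e$, for all $\omega$ and $J$.

It remains to consider the terms with $|\mu\cdot\ell|<|\ell|^{-3/2}$. If $\ell$ satisfies this inequality, then so do the primitive vectors on the line $\R\ell$. For fixed $\omega$, choose one primitive vector on each line which occurs, and list them as $\ell_1,\ell_2,\dots$ in order of nondecreasing length, with $\ell_i\in\mathcal P_{j_i}$ and $j_i\le J$. Decomposing the vectors along and orthogonally to $\omega\times e$, we get
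\[
c\le|\ell_i\times\ell_{i+1}|\le|\mu\cdot\ell_i||\ell_{i+1}|+|\ell_i||\mu\cdot\ell_{i+1}|\le2|\ell_{i+1}||\ell_i|^{-3/2}.
\]
Hence $j_{i+1}\ge\frac32j_i-C$. Apart from a bounded number of indices $i$ we then have $j_{i+1}\ge\frac43j_i$, and so
\begin{equation}
\label{eq_lacunary}
\sum_i\sqrt{j_i}\le C\sqrt J,
\end{equation}
with $C$ depending only on $\Lambda$.

For primitive $\ell$ put $b(\ell)=\sum_{m\in\Z\setminus\{0\}}|\hat A(m\ell)|/|m|$. By the Cauchy--Schwarz inequality and \eqref{eq_B},
\[
\sum_{\ell\in\mathcal P_j}b(\ell)^2\le C\sum_{|\ell|\ge2^j}|\hat A(\ell)|^2\le C2^{-j}.
\]
If $e$ satisfies \eqref{eq_sieve}, then by \eqref{eq_lacunary} the terms under consideration add up to at most
\[
\sum_i\frac{b(\ell_i)}{|e\cdot\ell_i|}\le4\varepsilon\sqrt J\sum_i\sqrt{j_i}\le C\varepsilon J.
\]
Finally, $C_e$ is bounded outside a set of measure $c_\varepsilon/2$, independent of $J$, where $c_\varepsilon$ is the constant in Lemma \ref{lem_sieve}. Discarding this set and replacing $\varepsilon$ by a small multiple of it, we obtain \eqref{eq_direction} for large $J$.
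\end{proof}

\textbf{Remark.} The exponent in \eqref{eq_B} cannot be lowered in Proposition \ref{prop_direction}. Suppose that $|\hat A(\ell)|=|\ell|^{-3/2-s}$ with $0<s<1/2$. By Minkowski's theorem, for every $e$ and large $R$ there is $0\ne\ell\in\Lambda$ with $|\ell|\le R$ and $|e\cdot\ell|\le CR^{-2}$. For $\omega\perp\ell$, this single term is at least $cR^{1/2-s}$.

\section{The transport equation and a microlocal gauge transformation}
\label{sec_gauge}

In Sections \ref{sec_gauge}--\ref{sec_proof_2}, $A$ and $W$ are as in Theorem \ref{thm_main_2}. Subtracting the mean $\hat A(0)$ from $A$ and adding it to $k$ changes only the term $W$, by a function in $L^2(\T)$ independent of $k$. We may therefore assume that $\hat A(0)=0$.

We fix the parameters
\begin{equation}
\label{eq_parameters}
\delta=\frac1{100},\qquad N=\tau^{\frac12+3\delta},\qquad\alpha=\tau^{-\frac12+5\delta},\qquad T=\tau^{1+4\delta},
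\end{equation}
and a number $0<\varepsilon<\delta$. The notation $X\lessapprox Y$ means that $X\le C_\theta\tau^\theta Y$ for every $\theta>0$ and all large $\tau$. The constant may depend on $\varepsilon$ and on the coefficients, but not on $x$, $\omega$ or $\xi$. From now on $\|\cdot\|_p$ is the norm in $L^p(\T)$, taken in the variable $x$.

Let $\rho\in C^\infty([0,\infty))$ be nonincreasing, with $\rho=1$ on $[0,1]$ and $\rho=0$ on $[2,\infty)$, and put $A_R=\rho(|D|/R)A$. Since $A$ lies in every $L^p$, $p<\infty$, Bernstein's inequality gives
\begin{equation}
\label{eq_Bernstein}
\|A_R\|_\infty\le C_\theta R^\theta,\qquad R\ge1,\quad\theta>0.
\end{equation}
For $e\in\Sp^2$ and $\omega\in\Sp_e$ define
\begin{align*}
\phi(x,\omega)&=-\sum_{\ell\ne0}\bigg(1-\rho\Big(\frac{|\mu\cdot\ell|}{\alpha|\ell|}\Big)\bigg)\frac{\mu\cdot\hat A_N(\ell)}{\mu\cdot\ell}\,e^{i\ell\cdot x},\\
r(x,\omega)&=\sum_{\ell\ne0}\rho\Big(\frac{|\mu\cdot\ell|}{\alpha|\ell|}\Big)\,\mu\cdot\hat A_N(\ell)\,e^{i\ell\cdot x}.
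\end{align*}
These are trigonometric polynomials in $x$, and they satisfy the regularized transport equation
\begin{equation}
\label{eq_transport}
\mu\cdot(D\phi+A_N)=r.
\end{equation}
For the treatment of the high frequencies in the next section we also introduce
\[
\mathcal G=\{0\ne\ell\in\Lambda:\ |e\cdot\ell|\ge|\ell|^2/T\}\subset\{|\ell|\le T\}.
\]

\begin{prop}
\label{prop_phi}
For all large $\tau$ one can choose $e\in\Sp^2$ so that
\begin{equation}
\label{eq_phi_sup}
|\phi|\le\varepsilon\log\tau,\qquad|\p_x^\beta\p_\omega^n\phi|\lessapprox N^{|\beta|}\alpha^{-n}\quad\text{for all }\beta,n,
\end{equation}
\begin{equation}
\label{eq_phi_L2}
\int_{\Sp_e}\|\Delta\phi\|_2^2\,d\omega\lessapprox N,\qquad\int_{\Sp_e}\|r\|_2^2\,d\omega\lessapprox T^{-1},
\end{equation}
\begin{equation}
\label{eq_sums}
\sum_{0<|\ell|\le T}\frac{|\hat A(\ell)|}{|e\cdot\ell|}\lessapprox1,\qquad
\sum_{\ell\in\mathcal G}\frac{|\ell|^4|\hat A(\ell)|^2}{|e\cdot\ell|^2}\lessapprox T,\qquad
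\sum_{\ell\notin\mathcal G}|\hat A(\ell)|^2\lessapprox T^{-1}.
\end{equation}
Here $\p_\omega$ and $d\omega$ refer to the arc length on $\Sp_e$.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of $e$ such that
\[
|e\cdot\ell|>2\alpha|\ell|\quad\text{for }0<|\ell|\le\tau^{14\delta},\qquad
|e\cdot\ell|\ge T^{-4}|\ell|\quad\text{for }0<|\ell|\le T.
\]
Its complement has measure $\mathcal O(\alpha\tau^{42\delta}+T^{-1})=\mathcal O(\tau^{-3\delta})$. For $0<|\ell|\le T$ we have
\[
\int_\Omega\frac{de}{|e\cdot\ell|}\le\frac{C\log\tau}{|\ell|},\qquad
\int_{\{e:\,\ell\in\mathcal G\}}\frac{de}{|e\cdot\ell|^2}\le\frac{T}{|\ell|^3}.
\]
For any $\ell\ne0$, the set of $e$ with $\ell\notin\mathcal G$ has measure $\min(1,|\ell|/T)$. Also, by \eqref{eq_B}, the sums of $|\hat A(\ell)|/|\ell|$ and of $|\ell||\hat A(\ell)|^2$ over $\Lambda_j$ are bounded uniformly in $j$. Hence the integrals over $\Omega$ of the three sums in \eqref{eq_sums} are at most $C\log^2\tau$, $CT\log\tau$ and $CT^{-1}\log\tau$, respectively.

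Next, $\int_{\Sp_e}|\mu\cdot\ell|^{-2}d\omega=2\pi|\ell|^{-1}|e\cdot\ell|^{-1}$, and therefore
\[
\int_\Omega\int_{\Sp_e}\|\Delta\phi\|_2^2\,d\omega\,de\le C\log\tau\sum_{|\ell|\le2N}|\ell|^2|\hat A(\ell)|^2\le CN\log\tau.
\]
If $e\in\Omega$, only the frequencies $|\ell|>\tau^{14\delta}$ occur in $r$. Each of them occurs only when $|e\cdot\ell|\le2\alpha|\ell|$ and $|\omega\cdot\ell|\le2\alpha|\ell|$, that is, on a set of pairs $(e,\omega)$ of measure $\mathcal O(\alpha^2)$. Thus
\[
\int_\Omega\int_{\Sp_e}\|r\|_2^2\,d\omega\,de\le C\alpha^2\tau^{-14\delta}=CT^{-1}.
\]
By Chebyshev's inequality, \eqref{eq_phi_L2} and \eqref{eq_sums} hold outside a set of directions of measure $\mathcal O(1/\log\tau)$. We can therefore choose $e$ for which they hold and which also belongs to the set given by Proposition \ref{prop_direction}, applied with $\varepsilon/4$ in place of $\varepsilon$ and with $2^J\le2N<2^{J+1}$. Note that $J\le\log\tau$ for large $\tau$.

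On the support of the $\ell$-th coefficient of $\phi$ we have $|\mu\cdot\ell|\ge\alpha|\ell|$, while $|\p_\omega^n(\mu\cdot\ell)|\le|\ell|$ for $n\ge1$. The $n$-th derivative of this coefficient is thus bounded by $C_n\alpha^{-n}|\hat A(\ell)|/|e\cdot\ell|$. The second estimate in \eqref{eq_phi_sup} now follows from the first one in \eqref{eq_sums}.

To bound $\phi$ itself, let $\Delta_j=\rho(2^{-j}|D|)-\rho(2^{1-j}|D|)$, $j\ge1$. The symbols of these operators are nonnegative, are supported in $2^{j-1}\le|\ell|\le2^{j+1}$, and add up to one on $\Lambda\setminus\{0\}$. Write $\phi=\phi'+\phi''$, where
\[
\phi'=\sum_j\rho(2^{-j/4}|\mu\cdot D|)\Delta_j\phi.
\]
All frequencies of $\phi'$ satisfy $|\mu\cdot\ell|\le4|\ell|^{1/4}$. As $|\mu|=\sqrt2$, Proposition \ref{prop_direction} gives $|\phi'|\le\frac12\varepsilon\log\tau$. In the $j$-th term of $\phi''$ we have $2^j\le4N$ and $|\mu\cdot\ell|\ge2^{j/4}\ge2\alpha|\ell|$, because $\alpha N^{3/4}\to0$. The cutoff in the definition of $\phi$ is therefore equal to one there, and
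\[
\phi''=-\sum_j2^{-j/4}m(2^{-j/4}\mu\cdot D)\,\mu\cdot\Delta_jA_N,\qquad m(w)=\frac{1-\rho(|w|)}{w},\quad w\in\C.
\]
The inverse Fourier transform of $m$ lies in $L^1(\R^2)$, since the part of $m$ at $|w|\sim2^n$ contributes $\mathcal O(2^{-n})$ to its norm. Hence $m(2^{-j/4}\mu\cdot D)$ is convolution with a measure on the plane spanned by $\omega$ and $e$, whose total variation is an absolute constant. By \eqref{eq_Bernstein} we have $\|\Delta_jA_N\|_\infty\le C2^{j/8}$. Thus $|\phi''|\le C$, and the first estimate in \eqref{eq_phi_sup} follows.
\end{proof}

From now on $e$ is fixed as in Proposition \ref{prop_phi}. For $\xi\in\R^3$ we write
\[
\zeta=\xi+i\tau e,\qquad z(\xi)=\zeta\cdot\zeta,\qquad d(\xi)=\operatorname{dist}(\xi,\tau\Sp_e).
\]
In cylindrical coordinates $\xi=\xi_1e+\varrho\omega$, with $\varrho\ge0$ and $\omega=\omega(\xi)\in\Sp_e$, we have $z=(\xi_1+i(\tau-\varrho))(\xi_1+i(\tau+\varrho))$. It follows that
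\begin{equation}
\label{eq_z}
|z(\xi)|\ge d(\xi)|\zeta|\ge\tau d(\xi).
\end{equation}
Let $\chi(\xi)=\rho(4d(\xi)/\tau)$, and set
\[
\Phi(x,\xi)=\chi(\xi)\phi(x,\omega(\xi)).
\]
On the support of $\chi$ we have $d\le\tau/2$, and each derivative of $\chi$ or of $\omega(\xi)$ gains a factor $\tau^{-1}$. Therefore \eqref{eq_phi_sup} gives
\begin{equation}
\label{eq_symbol}
|\p_x^\beta\p_\xi^\gamma e^{\pm\Phi}|\lessapprox\tau^\varepsilon N^{|\beta|}(\alpha\tau)^{-|\gamma|}.
\end{equation}

For $\kappa\in\R^3$ let $L^2_\kappa=e^{i\kappa\cdot x}L^2(\T)$ and $H^2_\kappa=e^{i\kappa\cdot x}H^2(\T)$. The exponentials $e^{i\xi\cdot x}$, $\xi\in\kappa+\Lambda$, form an orthonormal basis of $L^2_\kappa$. A symbol $a(x,\xi)$, periodic in $x$, acts on this basis by
\[
\Op_\kappa(a)e^{i\xi\cdot x}=a(x,\xi)e^{i\xi\cdot x}.
\]

\begin{prop}
\label{prop_G}
For all large $\tau$ and almost every $\kappa$, the operator $G=\Op_\kappa(e^\Phi)$ is bounded and invertible on $L^2_\kappa$, and uniformly in $\kappa$,
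\[
\|G\|+\|G^{-1}\|\lessapprox\tau^\varepsilon,\qquad\|\Op_\kappa(e^\Phi D_x\Phi)\|\lessapprox\tau^\varepsilon N.
\]
\end{prop}

\begin{proof}
We use two standard facts, see \cite[Chapter 4]{Zworski}. There are $C$ and $m$ such that for $0<h\le1$ and all $a,b\in C^\infty(\R^6)$ which are bounded with all their derivatives,
\begin{gather*}
\|a(x,hD)\|\le C\|a\|_{C^m},\\
\|a(x,hD)b(x,hD)-(ab)(x,hD)\|\le Ch\|a\|_{C^m}\|b\|_{C^m},
\end{gather*}
in the operator norm on $L^2(\R^3)$. By a dilation, $a(x,D)$ is unitarily equivalent to $\tilde a(x,hD)$, where
\[
\tilde a(x,\xi)=a(x/N,\alpha\tau\xi),\qquad h=\frac{N}{\alpha\tau}=\tau^{-2\delta}.
\]
Hence, by \eqref{eq_symbol}, the operators with symbols $e^{\pm\Phi}$ and $N^{-1}D_xe^\Phi$ have norms $\lessapprox\tau^\varepsilon$ on $L^2(\R^3)$. The products of the first two, in either order, differ from the identity by operators of norm $\lessapprox\tau^{2\varepsilon-2\delta}$.

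If $a$ is periodic in $x$, then $a(x,D)$ is the direct integral of the operators $\Op_\kappa(a)$ over $\kappa\in\R^3/\Lambda$. The same bounds therefore hold on $L^2_\kappa$ for almost every $\kappa$. Since $\varepsilon<\delta$, a Neumann series completes the proof.
\end{proof}

\section{Construction of quasimodes}
\label{sec_quasimodes}

Put $\tilde A=A_{\tau^8}$ and $A^\sharp=\tilde A-A_N$. By \eqref{eq_Bernstein},
\begin{equation}
\label{eq_A_bounded}
\|\tilde A\|_\infty+\|A_N\|_\infty+\|A^\sharp\|_\infty\lessapprox1.
\end{equation}
In this section we construct approximate eigenfunctions of the truncated operator
\[
\tilde P=(D+i\tau e)^2+2\tilde A\cdot(D+i\tau e)+W,
\]
with eigenvalue $z(\xi)$, in the form
\begin{equation}
\label{eq_psi}
\psi_\xi(x)=e^{i\xi\cdot x}e^{\Phi(x,\xi)}(1+w_\xi(x)).
\end{equation}
All derivatives below are taken in $x$. For a smooth periodic function $v$ we have
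\begin{equation}
\label{eq_conjugation}
\begin{aligned}
e^{-i\xi\cdot x-\Phi}(\tilde P-z(\xi))(e^{i\xi\cdot x+\Phi}v)
={}&(D^2+2\zeta\cdot D)v+2(D\Phi+\tilde A)\cdot Dv\\
&+\big(2\zeta\cdot(D\Phi+\tilde A)+V_\xi\big)v,
\end{aligned}
\end{equation}
where
\[
V_\xi=D^2\Phi+D\Phi\cdot D\Phi+2\tilde A\cdot D\Phi+W.
\]
Let $\nu=\xi-\tau\omega(\xi)$ if $d(\xi)\le\tau/2$, and $\nu=0$ otherwise. In the first case $\zeta=\tau\mu+\nu$ and $|\nu|=d(\xi)$. The transport equation \eqref{eq_transport} gives
\begin{equation}
\label{eq_first_order}
\zeta\cdot(D\Phi+\tilde A)=\tau\chi r+\nu\cdot D\Phi+\big(\chi\nu+(1-\chi)\zeta\big)\cdot A_N+\zeta\cdot A^\sharp.
\end{equation}
Here and below $\phi$ and $r$ are evaluated at $\omega=\omega(\xi)$, and are taken to be zero when $d(\xi)>\tau/2$. The errors will be measured in terms of
\begin{equation}
\label{eq_M}
M(\xi)=\tau^{1-4\delta}+\tau^{8\delta}\|\Delta\phi\|_2^2+\tau^2\|r\|_2^2.
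\end{equation}
We shall use the Gagliardo--Nirenberg inequality on the torus,
\begin{equation}
\label{eq_GN}
\|Df\|_4^2\le C\|f\|_\infty\|\Delta f\|_2.
\end{equation}
Together with \eqref{eq_phi_sup}, \eqref{eq_A_bounded} and $\|D\phi\|_2\le\|\Delta\phi\|_2$, it shows that
\begin{equation}
\label{eq_V}
\|V_\xi\|_2\lessapprox1+\|\Delta\phi\|_2.
\end{equation}

Suppose first that $d(\xi)>\tau^{2\delta}$. We then take $w_\xi=0$. By \eqref{eq_first_order}, the right hand side of \eqref{eq_conjugation} with $v=1$ is equal to $E_\xi+E_\xi'$, where $E_\xi=2\tau\chi r+V_\xi$ and
\begin{equation}
\label{eq_E_prime}
E_\xi'=2\nu\cdot D\Phi+2\big(\chi\nu+(1-\chi)\zeta\big)\cdot A_N+2\zeta\cdot A^\sharp.
\end{equation}
By \eqref{eq_V} we have $\|E_\xi\|_2^2\lessapprox M(\xi)$.

Suppose now that $d(\xi)\le\tau^{2\delta}$, so that $\chi(\xi)=1$ and $|\zeta|\le2\tau$. Here the term $\zeta\cdot A^\sharp$ is not negligible, and we remove most of it by setting
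\[
w_\xi(x)=-\sum_{\ell\in\mathcal G}\frac{2\zeta\cdot\hat{A^\sharp}(\ell)}{|\ell|^2+2\zeta\cdot\ell}\,e^{i\ell\cdot x}.
\]
The imaginary part of the denominator is $2\tau e\cdot\ell$. Hence $|\hat w_\xi(\ell)|\le2|\hat A(\ell)|/|e\cdot\ell|$, and moreover $\hat w_\xi(\ell)=0$ for $|\ell|\le N$. It follows from \eqref{eq_sums} and \eqref{eq_parameters} that
\begin{equation}
\label{eq_w}
\begin{gathered}
\|w_\xi\|_\infty\lessapprox1,\qquad\|\Delta w_\xi\|_2^2\lessapprox T,\\
\|Dw_\xi\|_2^2\lessapprox TN^{-2}\le1,\qquad\|w_\xi\|_2^2\lessapprox TN^{-4}=\tau^{-1-8\delta}.
\end{gathered}
\end{equation}
The function
\[
r_\xi'=(D^2+2\zeta\cdot D)w_\xi+2\zeta\cdot A^\sharp
\]
consists of the Fourier modes of $2\zeta\cdot A^\sharp$ outside $\mathcal G$. By the last bound in \eqref{eq_sums},
\[
\|r_\xi'\|_2^2\lessapprox\tau^2T^{-1}=\tau^{1-4\delta}.
\]
With $v=1+w_\xi$, the right hand side of \eqref{eq_conjugation} becomes
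\begin{align*}
E_\xi={}&r_\xi'+2(D\phi+\tilde A)\cdot Dw_\xi+2(\zeta\cdot A^\sharp)w_\xi\\
&+\big(2\tau r+2\nu\cdot(D\phi+A_N)+V_\xi\big)(1+w_\xi),
\end{align*}
and we put $E_\xi'=0$. By \eqref{eq_A_bounded}, \eqref{eq_GN} and \eqref{eq_w},
\begin{align*}
\|D\phi\cdot Dw_\xi\|_2^2&\le\|D\phi\|_4^2\|Dw_\xi\|_4^2\lessapprox T^{1/2}\|\Delta\phi\|_2\\
&\le\tau^{8\delta}\|\Delta\phi\|_2^2+\tau^{1-4\delta},
\end{align*}
as well as
\begin{gather*}
\|\tilde A\cdot Dw_\xi\|_2^2\lessapprox1,\qquad\|(\zeta\cdot A^\sharp)w_\xi\|_2^2\lessapprox\tau^{1-8\delta},\\
\|\nu\cdot(D\phi+A_N)\|_2^2\lessapprox\tau^{4\delta}(1+\|\Delta\phi\|_2^2).
\end{gather*}
Combining these bounds with \eqref{eq_V} and $\|w_\xi\|_\infty\lessapprox1$, we again find $\|E_\xi\|_2^2\lessapprox M(\xi)$. We have proved the following.

\begin{prop}
\label{prop_quasimodes}
For all large $\tau$ and every $\xi\in\R^3$, the function \eqref{eq_psi} is smooth and satisfies
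\[
\tilde P\psi_\xi=z(\xi)\psi_\xi+e^{i\xi\cdot x}e^{\Phi}(E_\xi+E_\xi'),\qquad\|E_\xi\|_2^2\lessapprox M(\xi).
\]
If $d(\xi)>\tau^{2\delta}$, then $w_\xi=0$ and $E_\xi'$ is given by \eqref{eq_E_prime}. If $d(\xi)\le\tau^{2\delta}$, then $E_\xi'=0$ and $\|w_\xi\|_2^2\lessapprox\tau^{-1-8\delta}$.
\end{prop}

\section{Proof of Theorem \ref{thm_main_2}}
\label{sec_proof_2}

We first choose the real part $\kappa$ of the quasimomentum. In cylindrical coordinates $d\xi=\varrho\,d\varrho\,d\xi_1\,d\omega$. On the set $d(\xi)\le\tau/2$ we have $\varrho\le3\tau/2$, and $M$ depends only on $\omega$. By \eqref{eq_z}, \eqref{eq_phi_L2} and \eqref{eq_M},
\[
\int_{\tau^{-1}\le d\le\tau/2}\frac{M(\xi)}{|z(\xi)|^2}d\xi\lessapprox\frac{\log\tau}{\tau}\big(\tau^{1-4\delta}+\tau^{8\delta}N+\tau^2T^{-1}\big)\lessapprox\tau^{-4\delta}.
\]
On the set $d(\xi)>\tau/2$ we have $M=\tau^{1-4\delta}$ and $|z|\ge c(\tau+|\xi|)^2$, so the integral over this set is $\mathcal O(\tau^{-4\delta})$. Finally, the set $d(\xi)<\tau^{-1}$ has volume $\mathcal O(\tau^{-1})$. It therefore meets $\kappa+\Lambda$ only for $\kappa$ in a subset of $\R^3/\Lambda$ of measure $\mathcal O(\tau^{-1})$.

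Integrating over $\kappa\in\R^3/\Lambda$ and applying Chebyshev's inequality, we find a set of $\kappa$ of positive measure for which $z\ne0$ on $\kappa+\Lambda$ and
\begin{equation}
\label{eq_kappa}
\sum_{\xi\in\kappa+\Lambda}\frac{M(\xi)}{|z(\xi)|^2}\lessapprox\tau^{-4\delta}.
\end{equation}
We fix such a $\kappa$ for which Proposition \ref{prop_G} also holds. Since $M\ge\tau^{1-4\delta}$, it follows from \eqref{eq_kappa} that
\begin{equation}
\label{eq_z_inverse}
|z(\xi)|^{-1}\lessapprox\tau^{-1/2},\qquad\xi\in\kappa+\Lambda.
\end{equation}

Define an operator $\Psi$ on $L^2_\kappa$ by $\Psi e^{i\xi\cdot x}=\psi_\xi$. There are $\mathcal O(\tau^{1+4\delta})$ points $\xi\in\kappa+\Lambda$ with $d(\xi)\le\tau^{2\delta}$, and $|e^\Phi|\le\tau^\varepsilon$. Proposition \ref{prop_quasimodes} therefore gives the Hilbert--Schmidt bound
\begin{equation}
\label{eq_R0}
\|\Psi-G\|_{\mathrm{HS}}^2=\sum_\xi\|e^\Phi w_\xi\|_2^2\lessapprox\tau^{2\varepsilon-4\delta}.
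\end{equation}
By the same proposition, on finite linear combinations of the exponentials we have
\begin{equation}
\label{eq_parametrix}
\tilde P\,\Psi z(D)^{-1}=\Psi+R_1+R_2,
\end{equation}
where $R_1=\Op_\kappa(e^\Phi E_\xi/z)$ and $R_2=\Op_\kappa(e^\Phi E_\xi'/z)$. By \eqref{eq_kappa},
\begin{equation}
\label{eq_R1}
\|R_1\|_{\mathrm{HS}}^2\lessapprox\tau^{2\varepsilon}\sum_\xi\frac{M(\xi)}{|z(\xi)|^2}\lessapprox\tau^{2\varepsilon-4\delta}.
\end{equation}
In view of \eqref{eq_E_prime},
\[
R_2=2\Op_\kappa(e^\Phi D\Phi)\cdot m_1(D)+2A_N\cdot Gm_2(D)+2A^\sharp\cdot Gm_3(D),
\]
where the multipliers vanish for $d\le\tau^{2\delta}$ and are otherwise given by
\[
m_1=\frac\nu z,\qquad m_2=\frac{\chi\nu+(1-\chi)\zeta}{z},\qquad m_3=\frac\zeta z.
\]
By \eqref{eq_z} we have $|m_1|+|m_2|\le C/\tau$ and $|m_3|\le\tau^{-2\delta}$. Proposition \ref{prop_G} and \eqref{eq_A_bounded} yield
\begin{equation}
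\label{eq_R2}
\|R_2\|\lessapprox\tau^\varepsilon\big(N\tau^{-1}+\tau^{-2\delta}\big)\lessapprox\tau^{\varepsilon-2\delta}.
\end{equation}

By \eqref{eq_R0}, \eqref{eq_R1} and \eqref{eq_R2}, the right hand side of \eqref{eq_parametrix} is of the form $G+R$ with $\|G^{-1}R\|\lessapprox\tau^{2\varepsilon-2\delta}$. As $\varepsilon<\delta$, it is invertible for large $\tau$, and $\|(G+R)^{-1}\|\lessapprox\tau^\varepsilon$.

We have $\|\tilde A\|_\infty\le\tau$ and $\|Wu\|_2\le\|W\|_2\|u\|_\infty$. Standard interpolation inequalities then give
\begin{equation}
\label{eq_elliptic}
\|u\|_{H^2}+\tau\|u\|_{H^1}\le C\big(\|\tilde Pu\|_2+\tau^2\|u\|_2\big),\qquad u\in H^2_\kappa,
\end{equation}
where $\|u\|_{H^s}=\|(1+D^2)^{s/2}u\|_2$. In particular, $\tilde P$ is closed on the domain $H^2_\kappa$. Hence the bounded operator $\Psi z(D)^{-1}$ maps $L^2_\kappa$ into $H^2_\kappa$, and \eqref{eq_parametrix} holds on all of $L^2_\kappa$. Thus
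\[
K=\Psi z(D)^{-1}(G+R)^{-1}
\]
is a right inverse of $\tilde P$, and by \eqref{eq_z_inverse},
\begin{equation}
\label{eq_K}
\|K\|_{L^2_\kappa\to L^2_\kappa}\lessapprox\tau^{2\varepsilon-\frac12}.
\end{equation}

It remains to remove the truncation. Let $P$ be the operator $\tilde P$ with $A$ in place of $\tilde A$. By \eqref{eq_B},
\[
\|A-\tilde A\|_3\le\|A-\tilde A\|_2^{1/2}\|A-\tilde A\|_6^{1/2}\le C\tau^{-2}.
\]
The embedding $H^1\subset L^6$, together with \eqref{eq_elliptic} and \eqref{eq_K}, shows that
\[
\|(P-\tilde P)Kf\|_2\le C\tau^{-2}\big(\|Kf\|_{H^2}+\tau\|Kf\|_{H^1}\big)\lessapprox\tau^{2\varepsilon-\frac12}\|f\|_2.
\]
For large $\tau$, the operator $PK$ is therefore close to the identity, and $K(PK)^{-1}$ is a right inverse of $P$ which satisfies \eqref{eq_K}.

Multiplication by $e^{i\kappa\cdot x}$ identifies $P$ with $P(k)$, where $k=\kappa+i\tau e$. The operator $P(k)$ is a compact perturbation of $1+D^2:H^2(\T)\to L^2(\T)$, so it is Fredholm of index zero. Being surjective, it is invertible. Since $\varepsilon>0$ can be taken arbitrarily small, Theorem \ref{thm_main_2} is proved.

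\section{Proof of Theorem \ref{thm_main} and Corollary \ref{cor_BV}}
\label{sec_proof_1}

By the Floquet--Bloch decomposition, $H$ is unitarily equivalent to the direct integral, over $k$ in a fundamental cell of $\Lambda$, of the operators
\[
H(k)=(D+k+A)^2+q
\]
on $L^2(\T)$, defined by forms on $H^1(\T)$. As a map $H^1(\T)\to H^{-1}(\T)$, $H(k)$ is a polynomial in $k\in\C^3$. For real $k$ its resolvent is compact and real analytic in $k$. A direct integral of self-adjoint operators with this property has no singular continuous spectrum, see \cite{Gerard_Nier}, \cite{Filonov_Sobolev}. Moreover, $\lambda$ is an eigenvalue of $H$ only if it is an eigenvalue of $H(k)$ for a set of real $k$ of positive measure. We show that this cannot happen.

Fix $\lambda\in\R$, and let $f$ be the periodic solution with mean zero of
\[
\Delta f=\div(F-iA).
\]
The Fourier multiplier $\nabla\Delta^{-1}\div$ has a bounded symbol and is bounded on $L^p(\T)$ for $1<p<\infty$. Hence $\nabla f\in\B^3$. In particular $f$ is continuous, and multiplication by $e^{\pm f}$ is bounded on $H^1(\T)$ and on $H^{-1}(\T)$. Put $A'=A-i\nabla f\in\B^3$, so that $-i\div A'=-\div F$. Then
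\begin{align*}
e^{-f}(H(k)-\lambda)e^f&=(D+k+A')^2+q-\lambda\\
&=(D+k)^2+2A'\cdot(D+k)+W=:P(k),
\end{align*}
where $W=A'\cdot A'+q_0-\lambda\in L^2(\T)$. For smooth $A$ and $F$ this is a direct computation. In general it holds as an identity of maps $H^1(\T)\to H^{-1}(\T)$, by approximating $A$ and $F$ in $L^4(\T)$.

The map $P(k)-(1+D^2)$ is bounded from $H^1(\T)$ to $L^{3/2}(\T)$, which embeds compactly in $H^{-1}(\T)$. Thus $P(k):H^1(\T)\to H^{-1}(\T)$ is an entire family of Fredholm operators of index zero. At the point $k$ given by Theorem \ref{thm_main_2}, its range is closed and contains $L^2(\T)$, so $P(k)$ is invertible there. By the analytic Fredholm theorem, the set of $k$ where $H(k)-\lambda$ has a nontrivial kernel is a proper complex analytic subset of $\C^3$. Its intersection with $\R^3$ has measure zero, and so $\lambda$ is not an eigenvalue of $H$. This proves Theorem \ref{thm_main}.

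\begin{proof}[Proof of Corollary \ref{cor_BV}]
If $A$ is bounded and of bounded variation, then
\[
\|A(\cdot+y)-A\|_2^2\le2\|A\|_\infty\|A(\cdot+y)-A\|_1\le C|y|,
\]
and the left hand side is also at most $C|y|$ if $A$ is H\"older continuous of order $1/2$. Averaging over $|y|\le2^{-j}$ and using Parseval's identity, we obtain \eqref{eq_B}. Thus $A\in\B^3$.

Write $\sigma=\hat\sigma(0)+\div F$, where $F=\nabla\Delta^{-1}(\sigma-\hat\sigma(0))$. With $\Delta_j$ as in Section \ref{sec_gauge}, the growth condition on $\sigma$ gives $\|\Delta_j\sigma\|_\infty\le C2^j$, while $\|\Delta_j\sigma\|_1\le C$. Hence
\[
\|\Delta_jF\|_p\le C2^{-j}\|\Delta_j\sigma\|_p\le C2^{-j/p},\qquad1\le p<\infty.
\]
Summing over $j$ shows that $F$ lies in every $L^p$, $p<\infty$, and the case $p=2$ gives \eqref{eq_B}. So $F\in\B^3$, and Theorem \ref{thm_main} applies.
\end{proof}

\end{document}
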